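\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\loja}{\L{}ojasiewicz}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tric}{\mathring{\mathrm{Ric}}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Convergence of the Gursky--Malchiodi flow]{A short proof of the global convergence of the Gursky--Malchiodi $Q$-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong, Lee, and Wei recently showed that the non-local $Q$-curvature flow of Gursky and Malchiodi converges in dimensions $n\ge5$, with no restriction on the initial energy. We give a much shorter proof, which treats all dimensions at once.

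The main point is that the fourth-order test bubbles can be obtained from second-order ones. A Yamabe test function at scale $\epsilon$ is allowed to exceed the energy of the sphere by $O(\epsilon^{n-3})$, because the traceless Ricci term of the total $Q$-curvature gains $c\,\epsilon^{n-4}$. Such a function is supplied by the implicit function theorem. We use neither a positive mass theorem nor any variation formula for the $Q$-curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

A conformal gradient flow is expected to carry a given metric to a canonical one in its conformal class. The obstacle is that volume may concentrate in spherical bubbles as time tends to infinity. For the Yamabe flow, Brendle \cite{B05,B07} overcame this obstacle with a \loja--Simon inequality that remains valid when bubbles are present. This paper concerns the corresponding fourth-order problem.

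Let $(M,g)$ be a closed connected manifold of dimension $n\ge5$, with scalar curvature $R_g$, traceless Ricci tensor $\tric_g$, and Schouten tensor $A_g$. Its $Q$-curvature and Paneitz operator are
\begin{align}
Q_g&=-\frac{\Delta_gR_g}{2(n-1)}+\frac{n^2-4}{8n(n-1)^2}R_g^2-\frac{2}{(n-2)^2}|\tric_g|^2,\label{eq:Q}\\
P_g\varphi&=\Delta_g^2\varphi+\ddiv_g\big[\big(4A_g-(n-2)(\tr_gA_g)g\big)d\varphi\big]+\frac{n-4}{2}Q_g\varphi.\notag
\end{align}
Put $p=\frac{n+4}{n-4}$. The metric $u^{\frac4{n-4}}g$ has $Q$-curvature $\frac{2}{n-4}u^{-p}P_gu$. We fix a background metric $g_0$ and set
\[
P=c_nP_{g_0},\qquad c_n=\frac{16}{n(n-4)(n^2-4)},\qquad
\cf[u]=\frac{\int_MuPu}{\big(\int_M|u|^{p+1}\big)^{\frac{n-4}{n}}}.
\]
With this normalization, $P1=1$ on the unit sphere. The Paneitz--Sobolev quotient $\cf$ of the round metric is then $\omega^{4/n}$, where $\omega=\Vol(S^n)$.

Gursky and Malchiodi \cite{GM} introduced the flow
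\begin{equation}\label{eq:flow}
\frac{\partial u}{\partial t}=-u+\mu[u]\,P^{-1}(|u|^p),\qquad
\mu[u]=\frac{\int_MuPu}{\int_M|u|^{p+1}},\qquad u(0,\cdot)=u_0,
\end{equation}
with $u_0\equiv1$. The constant $c_n$ cancels from this equation. They proved long-time existence, and convergence along a sequence of times for suitable initial metrics of small energy. The full convergence statement is due to Gong, Lee, and Wei \cite[Theorem 1.1]{GLW}. It is the case $u_0\equiv1$ of the following theorem, which we prove by a simpler method.

\begin{theorem}\label{thm:main}
Let $(M,g_0)$ be closed, of dimension $n\ge5$, and not conformal to the round sphere. Suppose that $R_{g_0}\ge0$, $Q_{g_0}\ge0$, and $Q_{g_0}\not\equiv0$. For every smooth $u_0>0$, the solution of \eqref{eq:flow} exists and is positive for all $t\ge0$. As $t\to\infty$, it converges in $C^\infty(M)$ to a positive function $u_\infty$, and $u_\infty^{\frac4{n-4}}g_0$ has constant positive $Q$-curvature.
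\end{theorem}

The geometric input is a family of test bubbles whose quotient lies below that of the sphere. For $a\in M$ and $\epsilon>0$, let
\[
b_{a,\epsilon}=\frac{2\epsilon}{\epsilon^2+d(a,\cdot)^2},\qquad B_{a,\epsilon}=b_{a,\epsilon}^{\frac{n-4}2}.
\]

\begin{theorem}\label{thm:bubbles}
Let $(M,g_0)$ be as above, and let $O\subset M$ be a closed ball of radius less than the injectivity radius. For $a\in O$ and small $\epsilon>0$ there are smooth positive functions $U_{a,\epsilon}$, depending continuously on $(a,\epsilon)$ in $C^0(M)$, such that:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\cf[U_{a,\epsilon}]<\omega^{4/n}$;
\item $U_{a,\epsilon}=(1+o(1))\,\kappa_2(\cdot,a)\,B_{a,\epsilon}$;
\item $PU_{a,\epsilon}=(1+o(1))\,U_{a,\epsilon}^p$.
\end{enumerate}
Here $o(1)\to0$ as $\epsilon\to0$, uniformly on $M$ and in $a$. The function $\kappa_2$, defined in \eqref{eq:green}, is continuous and positive on $M\times M$ and equals $1$ on the diagonal.
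\end{theorem}

\subsection{Novelties of the method}

As in \cite{GLW}, the overall plan is Brendle's \cite{B05}. We construct test bubbles, deduce a one-sided gradient inequality, and conclude as Simon does \cite{Simon} that the trajectory has finite length.

The main simplification is in the test bubbles. The construction in \cite{GLW} separates $n\le7$ from $n\ge8$. In the latter case it uses conformal normal coordinates, the second variation of the total $Q$-curvature with its boundary terms, a higher-order Koiso--Bochner formula, a dichotomy on the vanishing order of the Weyl tensor, and the positive mass theorem of \cite{ALL}. We need none of these, and argue in three steps.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item We transplant a ball of radius about $\epsilon^{1/n}$ in $M$ to the sphere. The resulting metric is close to the round one in $W^{1,n+1}$, so a slice theorem applies. After a plain cutoff, this gives a function $\phi_0$ whose Yamabe quotient exceeds that of the sphere by at most $C\epsilon^{n-3}$.
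\item We apply the Green operator of the conformal Laplacian to $\phi_0^{\frac{n+2}{n-2}}$. This gives a conformal metric $\tilde g$ for which $\int R_{\tilde g}^2$ is sharply controlled by the Yamabe quotient of $\phi_0$.
\item By \eqref{eq:Q}, the rest of the total $Q$-curvature is a negative multiple of $\int|\tric_{\tilde g}|^2$. This integral is at least $c\,\epsilon^{n-4}$, because the scalar-flat blow-up of $M$ at a point is not Ricci-flat. It therefore absorbs the error in (i).
\end{enumerate}
This does not recover the finer expansion in \cite[Theorem 1.2]{GLW}, which displays the Weyl and mass terms. That expansion is not needed for convergence.

The ingredients of these steps have precedents. The slice in (i) is a conformal version of Ebin's \cite{Ebin}, and its linearization is the splitting used in \cite{B07,GLW}. Local extremality results of this kind are well known \cite{BWZ,MO}. Formula \eqref{eq:Q} has been used to compare second- and fourth-order invariants in \cite{HiR,Raske,GWW}. The Ricci tensor of the scalar-flat blow-up appears as a source of positivity in the work of Humbert--Raulot \cite{HuR} and Hang--Yang \cite{HY15,HY16} on the Green's function of $P$. What seems to be new is the combination (i)--(iii), which exploits the gap between the two orders in $\epsilon$.

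The analytic part also becomes shorter. Because Theorem \ref{thm:bubbles}(c) is pointwise, all interactions are handled by one convexity inequality of Bahri--Coron type \cite{BC}, and no interaction integral has to be evaluated. By keeping the coercive term in the expansion of the energy, we avoid the $L^1$ and $L^p$ estimates of the remainder in \cite[Section 6]{GLW}. This part is close to the recent work of Chen and Ma \cite[Section 3]{CM} on a second-order flow. Bubbles given by Green potentials, the cancellation \eqref{eq:cancel}, and a weak-limit proof of coercivity all appear there. Finally, smooth convergence follows from a truncation in the manner of Brezis and Kato \cite{BK}, with no blow-up argument.

Apart from textbook facts, we quote three results: the positivity of $P$ and of its Green's function \cite{GM}, Struwe's decomposition (Proposition \ref{prop:struwe}), and the finite-dimensional \loja{} inequality \cite{Loj}. The proof in \cite{GLW} relies on all three as well. No result of \cite{GLW}, \cite{B05}, \cite{B07}, or \cite{CM} is used.

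\subsection{Organization of this paper}

Section 2 treats Green potentials and the elementary properties of the flow. Section 3 proves the variational inequalities behind (i) and (ii), and Section 4 deduces Theorem \ref{thm:bubbles}. In Section 5 we decompose a Palais--Smale sequence, and in Section 6 we prove the gradient inequality along it. Theorem \ref{thm:main} follows in Section 7.

\subsection{Notations}

\begin{itemize}
\item[-] Distances, integrals, and the norms $\|\cdot\|_q$ of $L^q$ refer to $(M,g_0)$ unless otherwise indicated. The letters $c,C$ denote positive constants independent of $a$, $\epsilon$, $\nu$, and $t$.
\item[-] $p=\frac{n+4}{n-4}$ and $\ell=\frac{n+2}{n-2}$.
\item[-] On $(\R^n,g_e)$, we put $b(y)=\frac{2}{1+|y|^2}$ and $B=b^{\frac{n-4}2}$. Then $\sigma=b^2g_e$ is the unit round metric on $S^n=\R^n\cup\{\infty\}$.
\item[-] The normalized scalar curvature, conformal Laplacian, and Yamabe quotient are
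\[
s_g=\frac{R_g}{n(n-1)},\qquad L_g=-\frac{4\Delta_g}{n(n-2)}+s_g,\qquad
\cy_g[\varphi]=\frac{\int\varphi L_g\varphi\,dv_g}{\big(\int|\varphi|^{\ell+1}dv_g\big)^{\frac{n-2}n}}.
\]
Thus $\cy_\sigma[1]=\omega^{2/n}$. We write $L=L_{g_0}$.
\item[-] $\langle\varphi,\psi\rangle=\int\varphi P\psi$ and $\|\varphi\|^2=\langle\varphi,\varphi\rangle$.
\item[-] The energy and its gradient with respect to $\langle\cdot,\cdot\rangle$ are
\[
J(u)=\frac12\|u\|^2-\frac1{p+1}\int|u|^{p+1},\qquad\nabla J(u)=u-P^{-1}(|u|^{p-1}u).
\]
\end{itemize}

\section{Preliminaries}

The hypotheses of Theorem \ref{thm:main} are in force from now on. By \cite[Propositions B and C]{GM}, the operator $P$ is positive definite and its Green's function $G_2$ is positive. In particular, $\|\cdot\|$ is an equivalent norm on $W^{2,2}(M)$. By \eqref{eq:Q} we have $R_{g_0}\not\equiv0$. Hence $L$ is also positive definite, with positive Green's function $G_1$.

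\subsection{Green potentials of bubbles}

Let $\beta_1|y|^{2-n}$ and $\beta_2|y|^{4-n}$ be the fundamental solutions of $L_{g_e}$ and $c_n\Delta^2$ on $\R^n$. The standard parametrix construction and the positivity of $G_k$ give
\begin{equation}\label{eq:green}
G_k(x,x')=\beta_k\,\kappa_k(x,x')\,d(x,x')^{2k-n},\qquad k=1,2,
\end{equation}
where $\kappa_k$ is continuous and positive on $M\times M$ and equals $1$ on the diagonal. Since $\sigma$ is round, $L_{g_e}b^{\frac{n-2}2}=b^{\frac{n+2}2}$ and $c_n\Delta^2B=B^p$. Therefore
\begin{equation}\label{eq:euclid}
\beta_k\int_{\R^n}\frac{b(y)^{\frac{n+2k}2}}{|\xi-y|^{n-2k}}\,dy=b(\xi)^{\frac{n-2k}2},\qquad
\beta_k\int_{\R^n}b^{\frac{n+2k}2}dy=2^{\frac{n-2k}2},
\end{equation}
where the second identity follows from the first as $|\xi|\to\infty$.

\begin{definition}
A family of continuous functions $F_{a,\epsilon}$ on $M$ \emph{has profile $b^\tau$} if $0\le F_{a,\epsilon}\le Cb_{a,\epsilon}^\tau$ and, for each fixed $r>0$, the ratio $F_{a,\epsilon}/b_{a,\epsilon}^\tau$ tends to $1$ as $\epsilon\to0$, uniformly in $a$ and on $\{d(a,\cdot)\le r\epsilon\}$.
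\end{definition}

\begin{lemma}\label{lem:potential}
Let $k\in\{1,2\}$. If $F_{a,\epsilon}$ has profile $b^{\frac{n+2k}2}$, then
\[
\int_MG_k(x,\cdot)F_{a,\epsilon}=(1+o(1))\,\kappa_k(x,a)\,b_{a,\epsilon}(x)^{\frac{n-2k}2}
\]
uniformly in $x$ and $a$. In particular, the left side has profile $b^{\frac{n-2k}2}$.
\end{lemma}

\begin{proof}
Put $D=d(x,a)$. It suffices to consider sequences $(x,a,\epsilon)$ along which $\epsilon\to0$ and $D/\epsilon$ has a limit in $[0,\infty]$. If the limit is finite, rescale normal coordinates at $x$ by $\epsilon$. The claim then follows from \eqref{eq:green}, \eqref{eq:euclid}, and dominated convergence.

If $D/\epsilon\to\infty$, put $r=\sqrt{\epsilon D}$, so that $\epsilon\ll r\ll D$. On $\{d(a,\cdot)\le r\}$ we have $G_k(x,\cdot)=(1+o(1))G_k(x,a)$. By \eqref{eq:euclid}, the integral of $F_{a,\epsilon}$ over this ball is $(1+o(1))\beta_k^{-1}(2\epsilon)^{\frac{n-2k}2}$. The ball thus contributes the asserted main term, which is comparable to $(\epsilon/D^2)^{\frac{n-2k}2}$. The ball $\{d(x,\cdot)\le D/2\}$ contributes at most $C(\epsilon/D^2)^{\frac{n+2k}2}D^{2k}$, and the rest of $M$ at most $CD^{2k-n}\epsilon^{\frac{n+2k}2}r^{-2k}$. Relative to the main term, these are $O((\epsilon/D)^{2k})$ and $O((\epsilon/r)^{2k})$.
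\end{proof}

\subsection{Elementary estimates for the flow}

The identities and the long-time existence below go back to \cite{GM}. Equation \eqref{eq:flow} is an ordinary differential equation with locally Lipschitz right side on the open set of positive functions in $C^4(M)$. Let $[0,t_*)$ be the maximal interval of existence in this set. Write
\[
f=\partial_tu,\qquad V(t)=\int u^{p+1},\qquad \mu(t)=\mu[u(t)].
\]
Since $P(u+f)=\mu u^p$, we have $\langle u,f\rangle=0$. Consequently
\begin{equation}\label{eq:monotone}
\|u(t)\|=\|u_0\|,\qquad V'=\frac{p+1}{\mu}\langle u+f,f\rangle=\frac{p+1}\mu\|f\|^2.
\end{equation}
So $V$ is nondecreasing, and it is bounded by the Sobolev inequality. It follows that $\mu=\|u_0\|^2/V$ decreases to a positive limit and that $\|f\|\le C$. We also have
\begin{equation}\label{eq:duhamel}
u(t)=e^{-t}u_0+\int_0^te^{\tau-t}\mu(\tau)P^{-1}\big(u(\tau)^p\big)\,d\tau.
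\end{equation}

\begin{lemma}\label{lem:regularity}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $u(t)$ converges in $L^{p+1}$ as $t\to t_*$, then $u\ge c$ and $\|u(t)\|_{C^k}\le C_k$ on $[0,t_*)$ for every $k$.
\item We have $t_*=\infty$.
\item A nonnegative critical point of $J$ is either zero, or smooth and positive.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:green} and the Hardy--Littlewood--Sobolev and H\"older inequalities,
\begin{equation}\label{eq:hls}
\|P^{-1}(\psi\varphi)\|_q\le C_q\|\psi\|_{n/4}\|\varphi\|_q\qquad\text{for }\tfrac n{n-4}<q<\infty.
\end{equation}
Fix $q>np/4$. This exponent is admissible in \eqref{eq:hls}, and $P^{-1}$ maps $L^{q/p}$ boundedly to $C^0$. For $H>0$ write
\[
u^p=\psi u+u^p\mathbf 1_{\{u\le H\}},\qquad\psi=u^{p-1}\mathbf 1_{\{u>H\}}.
\]

(a) The orbit is precompact in $L^{p+1}$, and $(p-1)\frac n4=p+1$. So $\|\psi\|_{n/4}\to0$ as $H\to\infty$, uniformly in $t$. For large $H$, \eqref{eq:duhamel} and \eqref{eq:hls} give
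\[
\sup_{[0,t]}\|u\|_q\le C+\frac12\sup_{[0,t]}\|u\|_q.
\]
Thus $u$ is bounded in $L^q$, and then in $C^0$ by \eqref{eq:duhamel}. Since $G_2\ge c$, we have $P^{-1}(u^p)\ge cV(0)/\sup u$, and \eqref{eq:duhamel} gives $u\ge c$. Finally, $P^{-1}\colon C^k\to C^{k+1}$ is bounded, so the $C^k$ bounds follow from \eqref{eq:duhamel} by induction.

(b) If $t_*<\infty$, then $u(t)$ converges in $W^{2,2}$ because $\|f\|\le C$. By (a), it converges in $C^4$ to a positive function. This contradicts maximality.

(c) If $u=P^{-1}(u^p)$, then $u-P^{-1}(\psi u)$ is bounded. For large $H$, the map $\varphi\mapsto P^{-1}(\psi\varphi)$ is a contraction of both $L^{p+1}$ and $L^q$. Its Neumann series shows that $u\in L^q$, and so $u\in C^0$. As $G_2>0$, either $u\equiv0$ or $u>0$. In the second case $u$ is smooth by induction.
\end{proof}

\section{Variational inequalities for scalar curvature and $Q$-curvature}

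\subsection{Deformations of the round metric}

We begin with the classical second variation of the total scalar curvature \cite[Chapter 4]{Besse}. We include the computation because we need smallness in $C^0$ alone to suffice.

\begin{lemma}\label{lem:TT}
Let $h$ be a smooth symmetric two-tensor on $S^n$ with $\tr_\sigma h=0$ and $\ddiv_\sigma h=0$. If $\|h\|_{C^0}$ is smaller than a dimensional constant, then $\cy_{\sigma+h}[1]\le\omega^{2/n}$.
\end{lemma}

\begin{proof}
In this proof, $\nabla$, norms, and unmarked integrals refer to $\sigma$. Let $g=\sigma+h$, and let $\Gamma=\nabla^g-\nabla$ be the difference tensor. Express the difference of the two Ricci tensors through $\Gamma$ and $\nabla^g\Gamma$, and take the trace with $g$. The derivative terms are divergences, so
\[
\int R_g\,dv_g=\int g^{ij}\big((n-1)\sigma_{ij}+\Gamma^k_{il}\Gamma^l_{jk}-\Gamma^k_{kl}\Gamma^l_{ij}\big)\,dv_g.
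\]
Since $h$ is trace-free,
\begin{gather*}
dv_g=\big(1-\tfrac14|h|^2+O(|h|^3)\big)dv_\sigma,\qquad g^{ij}\sigma_{ij}=n+|h|^2+O(|h|^3),\\
\Gamma^k_{kl}=O(|h||\nabla h|),\qquad
g^{ij}\Gamma^k_{il}\Gamma^l_{jk}=-\tfrac14|\nabla h|^2+\tfrac12\nabla_lh_{ik}\nabla^kh^{il}+O(|h||\nabla h|^2).
\end{gather*}
Integrating by parts, commuting derivatives, and using $\ddiv h=0$, we find $\int\nabla_lh_{ik}\nabla^kh^{il}=-n\int|h|^2$. Write $\simeq$ for equality up to an error of at most $C\|h\|_{C^0}\int(|\nabla h|^2+|h|^2)$. Then
\begin{align*}
\int R_g\,dv_g&\simeq n(n-1)\omega-\frac14\int|\nabla h|^2-\Big(\frac{(n-1)(n-4)}4+\frac n2\Big)\int|h|^2,\\
n(n-1)\omega^{\frac2n}\Vol(g)^{\frac{n-2}n}&\simeq n(n-1)\omega-\frac{(n-1)(n-2)}4\int|h|^2.
\end{align*}
The first right side minus the second is $-\frac14\int(|\nabla h|^2+2|h|^2)$. This dominates the error when $\|h\|_{C^0}$ is small.
\end{proof}

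The next statement gives more than Aubin's bound on the Yamabe constant, since the test function stays close to $1$.

\begin{proposition}\label{prop:slice}
Let $q>n$. On a $W^{1,q}$-neighborhood of $\sigma$ in the space of metrics on $S^n$, there is a continuous map $g\mapsto\zeta_g\in W^{1,q}(S^n)$ with $\zeta_\sigma=1$ and the following property. If $g$ is smooth, then $\zeta_g$ is smooth and positive, and $\cy_g[\zeta_g]\le\omega^{2/n}$.
\end{proposition}

\begin{proof}
Regard $S^n$ as a subset of $\R^{n+1}$. For a tangent vector field $X$ that is small in $W^{2,q}\subset C^{1,\alpha}$, the map $\Phi_X(x)=\frac{x+X(x)}{|x+X(x)|}$ is a diffeomorphism $C^1$-close to the identity. Define
\[
\sigma_X=\Phi_X^*\sigma=\sum_{j=1}^{n+1}d\Phi_X^j\otimes d\Phi_X^j,\qquad
T(X,g)=\frac{n}{\tr_{\sigma_X}g}\,g-\sigma_X.
\]
The tensor $T$ is $\sigma_X$-trace-free, and $T(0,\sigma)=0$. Since $W^{1,q}$ is a Banach algebra embedded in $C^0$, the map $(X,g)\mapsto\ddiv_{\sigma_X}T$ is smooth from a neighborhood of $(0,\sigma)$ in $W^{2,q}\times W^{1,q}$ to $L^q$. Its derivative in $X$ at $(0,\sigma)$ is
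\begin{equation}\label{eq:veclap}
X\longmapsto-\ddiv_\sigma\Big(\mathcal L_X\sigma-\frac2n(\ddiv_\sigma X)\sigma\Big).
\end{equation}
This operator is strongly elliptic and self-adjoint. Its kernel is the finite-dimensional space $\mathcal K$ of conformal Killing fields. By the implicit function theorem, for $g$ near $\sigma$ there are $X\perp\mathcal K$ and $K\in\mathcal K$ such that
\begin{equation}\label{eq:gauge}
\ddiv_{\sigma_X}T(X,g)=\sigma(K,\cdot).
\end{equation}
Both depend continuously on $g$ and vanish for $g=\sigma$. Set $\zeta_g=(n/\tr_{\sigma_X}g)^{\frac{n-2}4}$.

Now let $g$ be smooth. Then \eqref{eq:gauge} is a smooth quasilinear second-order system for $X$. Its leading coefficients depend only on $x$, $X$, $\nabla X$, and $g$, so they are uniformly close to those of \eqref{eq:veclap}. Since $X\in W^{2,q}\subset C^{1,\alpha}$, Schauder theory shows that $X$ is smooth.

The field $\Phi_X^*K$ is conformal Killing for $\sigma_X$, and $T$ is trace-free. Pairing \eqref{eq:gauge} with this field and integrating by parts gives
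\[
0=\int\sigma(K,\Phi_X^*K)\,dv_{\sigma_X}\ge\frac12\int|K|_\sigma^2\,dv_\sigma.
\]
The inequality holds because $\dim\mathcal K<\infty$ and $\Phi_X$ is $C^1$-close to the identity. Hence $K=0$, and $h=(\Phi_X)_*T$ satisfies the hypotheses of Lemma \ref{lem:TT}. As $\zeta_g^{\frac4{n-2}}g=\Phi_X^*(\sigma+h)$, we conclude that $\cy_g[\zeta_g]=\cy_{\sigma+h}[1]\le\omega^{2/n}$.
\end{proof}

\subsection{From the Yamabe quotient to the total $Q$-curvature}

\begin{proposition}\label{prop:transfer}
Let $\phi_0\ge0$ be a nonzero function on $M$ such that $\phi_0$ and $\phi_0^\ell$ are smooth. Put
\[
\phi=L^{-1}(\phi_0^\ell),\qquad W=\phi^{\frac{n-4}{n-2}},\qquad\tilde g=\phi^{\frac4{n-2}}g_0=W^{\frac4{n-4}}g_0.
\]
If $\phi_0\le2\phi$, then
\[
\|W\|^2\le\frac4n\,\cy_{g_0}[\phi_0]^{\frac n2}+\frac{n-4}n\Vol(\tilde g)-c_n'\int_M|\tric_{\tilde g}|^2dv_{\tilde g},
\]
where $c_n'=\frac{n-4}{(n-2)^2}c_n$.
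\end{proposition}

\begin{proof}
Integrating \eqref{eq:Q} gives
\begin{equation}\label{eq:totalQ}
\|W\|^2=\frac{n-4}2c_n\int Q_{\tilde g}\,dv_{\tilde g}=\int s_{\tilde g}^2\,dv_{\tilde g}-c_n'\int|\tric_{\tilde g}|^2dv_{\tilde g}.
\end{equation}
To estimate the first term we use the inequality
\begin{equation}\label{eq:calculus}
r^{2\ell}\le2r^{\ell+2}-\frac{2(n-2)}nr^{\ell+1}+\frac{n-4}n\qquad\text{for }0\le r\le2.
\end{equation}
Indeed, the right side minus the left vanishes at $r=1$, and its derivative is $2r^{\ell+1}\Psi(r)$ with $\Psi(r)=\ell+2-2/r-\ell r^{\ell-2}$. We have $\Psi(1)=0$ and $r^2\Psi'(r)=2-\ell(\ell-2)r^{\ell-1}$. The last quantity is positive on $(0,2]$: for $n\ge6$ we have $\ell\le2$, and for $n=5$ it is at least $2-\frac79\,2^{4/3}>0$. So $r=1$ is the minimum point, which proves \eqref{eq:calculus}.

Take $r=\phi_0/\phi$. Then $s_{\tilde g}=\phi^{-\ell}L\phi=r^\ell$. By conformal covariance,
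\[
\int r^{\ell+2}dv_{\tilde g}=\int s_{\tilde g}r^2\,dv_{\tilde g}\le\int rL_{\tilde g}r\,dv_{\tilde g}=\int\phi_0L\phi_0.
\]
Also, $\int r^{\ell+1}dv_{\tilde g}$ equals $V_0:=\int\phi_0^{\ell+1}$. Integrating \eqref{eq:calculus} therefore yields
\[
\int s_{\tilde g}^2\,dv_{\tilde g}\le2\,\cy_{g_0}[\phi_0]V_0^{\frac{n-2}n}-\frac{2(n-2)}nV_0+\frac{n-4}n\Vol(\tilde g).
\]
By Young's inequality, the first two terms on the right add up to at most $\frac4n\cy_{g_0}[\phi_0]^{n/2}$. Now use \eqref{eq:totalQ}.
\end{proof}

\section{Construction of test bubbles}

Fix a smooth orthonormal frame over $O$. It determines normal coordinates at every $a\in O$. Fix also a smooth cutoff $\chi\colon\R^n\to[0,1]$ with $\chi=1$ for $|y|\le1$ and $\chi=0$ for $|y|\ge2$. After replacing $\chi$ by $\chi^{n-2}$, we may assume that $\chi^\ell$ is smooth. All estimates in this section are uniform in $a\in O$.

\subsection{A Yamabe test function}

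\begin{lemma}\label{lem:yamabe}
There is a family $\phi_0=\phi_{0,a,\epsilon}$ with profile $b^{\frac{n-2}2}$, continuous in $(a,\epsilon)$ with values in $C^0(M)$, such that $\phi_0$ and $\phi_0^\ell$ are smooth, $\phi_0$ is supported in $\{d(a,\cdot)\le2\epsilon^{1/n}\}$, and
\[
\phi_0\le(1+o(1))\,b_{a,\epsilon}^{\frac{n-2}2},\qquad\cy_{g_0}[\phi_0]\le\omega^{2/n}+C\epsilon^{n-3}.
\]
\end{lemma}

\begin{proof}
Put $\rho=\epsilon^{1-1/n}$. Using the components of $g_0$ in normal coordinates at $a$, define
\[
\bar g=b^2(g_e+k),\qquad k_{ij}(y)=\chi(\rho y/2)\big((g_0)_{ij}(\epsilon y)-\delta_{ij}\big).
\]
The tensor $k$ is supported in $\{|y|\le4/\rho\}$ and satisfies
\begin{equation}\label{eq:k}
|k|\le C\epsilon|y|,\qquad|\partial k|\le C\epsilon,\qquad|\partial^2k|\le C\epsilon\rho.
\end{equation}
Thus $\bar g$ is a smooth metric on $S^n$ with $|\bar g-\sigma|_\sigma\le C\epsilon^{1/n}$. Since $|\partial\log b|\le2/|y|$, we also have $|\nabla^\sigma\bar g|_\sigma\le C\epsilon/b$. Hence
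\[
\int_{S^n}|\nabla^\sigma\bar g|_\sigma^{n+1}dv_\sigma\le C\epsilon^{n+1}\int_{|y|\le4/\rho}\frac{dy}{b}\le C\epsilon^{n+1}\rho^{-n-2}=C\epsilon^{2/n}.
\]
So $\bar g\to\sigma$ in $W^{1,n+1}$. Proposition \ref{prop:slice} gives $\zeta=\zeta_{\bar g}$ with $\cy_{\bar g}[\zeta]\le\omega^{2/n}$ and $\zeta\to1$ in $W^{1,n+1}\subset C^0$.

Let $\eta(y)=\chi(\rho y)$. The functions $\eta\zeta$ and $\zeta$ differ only on the cap $\mathcal C=\{|y|\ge1/\rho\}$, which has volume at most $C\rho^n$. By \eqref{eq:k}, we have $|R_{\bar g}|+|d\eta|_{\bar g}^2\le C\rho^{-2}$ on $\mathcal C$. By H\"older's inequality,
\[
\int_{\mathcal C}|d\zeta|_{\bar g}^2\,dv_{\bar g}\le C\rho^{n-2}\|d\zeta\|_{L^n(S^n)}^2\le C\rho^{n-2}.
\]
It follows that $\cy_{\bar g}[\eta\zeta]\le\omega^{2/n}+C\rho^{n-2}$. Note that $\rho^{n-2}=\epsilon^{n-3+2/n}$.

On the support of $\eta$, the metric $\bar g$ is the pullback of $b_{a,\epsilon}^2g_0$ under $y\mapsto x=\exp_a(\epsilon y)$. Define
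\[
\phi_0(x)=\eta(y)\zeta(y)\,b_{a,\epsilon}(x)^{\frac{n-2}2},
\]
extended by zero. Conformal covariance gives $\cy_{g_0}[\phi_0]=\cy_{\bar g}[\eta\zeta]$. The remaining assertions follow from this formula, since $\zeta\to1$ uniformly and $\zeta$ depends continuously on $(a,\epsilon)$.
\end{proof}

\subsection{Green's function modifications}

Let $\phi$, $W$, and $\tilde g$ be obtained from $\phi_0$ as in Proposition \ref{prop:transfer}. Lemma \ref{lem:potential} gives
\begin{equation}\label{eq:phi}
\phi=(1+o(1))\,\kappa_1(\cdot,a)\,b_{a,\epsilon}^{\frac{n-2}2}.
\end{equation}
In particular, $\Vol(\tilde g)\to\omega$. We multiply $\phi_0$ by the constant $1+o(1)$ for which
\[
\Vol(\tilde g)=\omega.
\]
This preserves \eqref{eq:phi} and the conclusions of Lemma \ref{lem:yamabe}. Since $\kappa_1(\cdot,a)\to1$ uniformly on the support of $\phi_0$, we have $\phi_0\le2\phi$ for small $\epsilon$.

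\begin{lemma}\label{lem:ricci}
For small $\epsilon$, we have $\int_M|\tric_{\tilde g}|^2dv_{\tilde g}\ge c\,\epsilon^{n-4}$.
\end{lemma}

\begin{proof}
Suppose not. By scaling, there is a sequence $(a,\epsilon)\to(a_*,0)$ along which the metrics $\epsilon^{-2}\tilde g$ satisfy $\int|\tric|^2dv\to0$. By \eqref{eq:phi}, the functions $\epsilon^{-\frac{n-2}2}\phi$ converge to a positive multiple of $G_1(\cdot,a_*)$, locally uniformly on $M\setminus\{a_*\}$. The convergence is locally smooth, because $L\phi=0$ outside a ball shrinking to $a_*$. Thus
\[
\epsilon^{-2}\tilde g\longrightarrow\hat g=4\,\kappa_1(\cdot,a_*)^{\frac4{n-2}}\,d(\cdot,a_*)^{-4}g_0\qquad\text{in }C^\infty_{\mathrm{loc}}(M\setminus\{a_*\}).
\]
The limit is scalar-flat and has $\tric_{\hat g}=0$, so it is Ricci-flat.

Let $x$ denote normal coordinates at $a_*$. In the coordinates $2x/|x|^2$, the metric $\hat g$ tends to $g_e$ at infinity. Hence it is complete, with asymptotic volume ratio $1$. By the equality case of the Bishop--Gromov theorem, $(M\setminus\{a_*\},\hat g)$ is isometric to $\R^n$. Then $M$ is homeomorphic to $S^n$, and the Weyl tensor of $g_0$ vanishes identically. By Kuiper's theorem \cite{Kuiper}, a closed, simply connected, locally conformally flat manifold is conformal to the round sphere. This contradicts our hypothesis.
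\end{proof}

\subsection{Proof of Theorem \ref{thm:bubbles}}

Proposition \ref{prop:transfer} and Lemmas \ref{lem:yamabe} and \ref{lem:ricci} give, for small $\epsilon$,
\[
\|W\|^2\le\omega+C\epsilon^{n-3}-c\,\epsilon^{n-4}<\omega.
\]
Since $\int W^{p+1}=\Vol(\tilde g)=\omega$, this says that $\cf[W]<\omega^{4/n}$. Now define
\[
W_1=P^{-1}(W^p),\qquad U_{a,\epsilon}=P^{-1}(W_1^p).
\]
These functions are smooth and positive, and every step of the construction is continuous in $(a,\epsilon)$. By \eqref{eq:phi}, $W$ has profile $b^{\frac{n-4}2}$. Applying Lemma \ref{lem:potential} twice, we see that both $W_1$ and $U_{a,\epsilon}$ equal $(1+o(1))\kappa_2(\cdot,a)B_{a,\epsilon}$. This proves (b) and (c).

For (a), the H\"older and Cauchy--Schwarz inequalities give
\[
\|W_1\|^2=\int W^pW_1\le\|W\|_{p+1}^p\|W_1\|_{p+1},\qquad
\|W\|_{p+1}^{p+1}=\langle W_1,W\rangle\le\|W_1\|\,\|W\|.
\]
Multiplying the two shows that $\cf[W_1]\le\cf[W]$. In the same way, $\cf[U_{a,\epsilon}]\le\cf[W_1]$. \qed

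\section{Setup for the blow-up analysis}

In this section and the next, $u_\nu\in W^{2,2}(M)$ is any sequence with
\begin{equation}\label{eq:PS}
u_\nu\ge0,\qquad J(u_\nu)\to J_\infty\in\R,\qquad\|\nabla J(u_\nu)\|\to0.
\end{equation}
We pass to subsequences freely, and we often omit the index $\nu$.

\subsection{Concentration--compactness}

Struwe's decomposition \cite{Struwe} was extended to fourth order by Hebey and Robert \cite{HeR}. We quote Mazumdar's version, which allows variable lower-order coefficients. The remainder there tends to zero in $W^{2,2}$. We need this only in $L^{p+1}$, where the cutoffs in the bubbles can be dropped.

\begin{proposition}[{\cite[Theorem 1.2]{Maz}}]\label{prop:struwe}
The sequence $u_\nu$ is bounded in $W^{2,2}$. Along a subsequence, there are a critical point $u_\infty\ge0$ of $J$, an integer $m\ge0$, convergent sequences of points $a_i=a_{i,\nu}$, and scales $\epsilon_i=\epsilon_{i,\nu}\to0$, for $1\le i\le m$, such that
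\[
\Big\|u_\nu-u_\infty-\sum_{i=1}^mB_{a_i,\epsilon_i}\Big\|_{p+1}\to0,\qquad J_\infty=J(u_\infty)+\frac2nm\omega.
\]
\end{proposition}

By Lemma \ref{lem:regularity}(c), $u_\infty$ is either zero, or smooth and positive. Write $B_0=u_\infty$ and $B_i=B_{a_i,\epsilon_i}$ for $i\ge1$.

For $t_0,\dots,t_m\ge0$, convexity gives $(\sum_jt_j)^p\ge t_i^p+p\,t_i^{p-1}\sum_{j\ne i}t_j$. Multiplying by $t_i$ and summing, we obtain
\begin{equation}\label{eq:convex}
\Big(\sum_it_i\Big)^{p+1}\ge\sum_it_i^{p+1}+p\sum_{i\ne j}t_i^pt_j.
\end{equation}
We have $J(u)-\frac12\langle\nabla J(u),u\rangle=\frac2n\int|u|^{p+1}$, and $\int B_i^{p+1}\to\omega$ for $i\ge1$. So Proposition \ref{prop:struwe} implies that $\int(\sum_iB_i)^{p+1}-\sum_i\int B_i^{p+1}\to0$. By \eqref{eq:convex},
\begin{equation}\label{eq:separate}
\int B_i^pB_j\to0\qquad\text{for }i\ne j\text{ in }\{0,\dots,m\}.
\end{equation}

\subsection{Reduction near the weak limit}

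The operator $\mathcal A\varphi=pP^{-1}(u_\infty^{p-1}\varphi)$ is compact and self-adjoint on $(W^{2,2},\langle\cdot,\cdot\rangle)$. Let $N$ be the sum of its eigenspaces with eigenvalues at least $1$. This is a finite-dimensional space of smooth functions, and there is $c>0$ such that
\begin{equation}\label{eq:gapM}
p\int u_\infty^{p-1}\varphi^2\le(1-c)\|\varphi\|^2\qquad\text{for }\varphi\in N^\perp.
\end{equation}
The orthogonal projection $\Pi$ onto $N$ is given by integration against smooth functions. It therefore extends continuously to $L^1$.

If $u_\infty=0$, then $N=\{0\}$, and we put $\bar u_0=0$. Otherwise we use the following standard reduction.

\begin{lemma}\label{lem:reduction}
Suppose that $u_\infty>0$. For small $z\in N$ there are positive functions $\bar u_z$ such that $\bar u_0=u_\infty$ and $\Pi(\bar u_z-u_\infty)=z$, and such that $\bar u_z$ and $P\bar u_z$ are analytic in $z$ with values in $C^0(M)$. Every partial derivative $\psi$ of $\bar u_z$ with respect to $z$ satisfies
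\begin{equation}\label{eq:cancel}
\langle\psi,w\rangle=p\int\bar u_z^{p-1}\psi w\qquad\text{for }w\in N^\perp.
\end{equation}
Moreover, there is $\gamma\in(0,1]$ such that $I(z)=J(\bar u_z)$ satisfies
\begin{equation}\label{eq:loj}
|I(z)-I(0)|\le C|\nabla I(z)|^{1+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The map $\Xi(v)=\Pi(v-u_\infty)+(1-\Pi)(v-P^{-1}(v^p))$ is analytic on the positive functions in $C^0(M)$, and $\Xi(u_\infty)=0$. Its derivative at $u_\infty$ is $1-(1-\Pi)\mathcal A$. This is a compact perturbation of the identity, and it is injective by the definition of $N$. So $\Xi$ has an analytic local inverse, and we set $\bar u_z=\Xi^{-1}(z)$. Then $\Pi(\bar u_z-u_\infty)=z$ and
\[
\bar u_z-P^{-1}(\bar u_z^p)\in N.
\]
This inclusion shows that $P\bar u_z$, and hence $I$, is analytic in $z$. Differentiating it gives $\psi-pP^{-1}(\bar u_z^{p-1}\psi)\in N$, which is \eqref{eq:cancel}. Finally, \eqref{eq:loj} is the \loja{} inequality \cite{Loj}, which holds near any critical point of an analytic function of finitely many variables.
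\end{proof}

\subsection{Choice of the parameters}

For $(\alpha,\tau,\xi)\in\R\times\R\times\R^n$, put
\[
B^{(\alpha,\tau,\xi)}(y)=e^\alpha\Big(\frac{2e^\tau}{e^{2\tau}+|y-\xi|^2}\Big)^{\frac{n-4}2}.
\]
Let $Z_1,\dots,Z_{n+2}$ be the partial derivatives with respect to these parameters at the origin. The functions $Z_k/B$ form a basis of the spherical harmonics of degree at most one on $S^n$.

For $1\le i\le m$ and a function $\varphi$ on $M$, define
\[
S_i\varphi(y)=\epsilon_i^{\frac{n-4}2}\varphi\big(\exp_{a_i}(\epsilon_iy)\big),\qquad
\Lambda_{ik}(\varphi)=\int_{\R^n}B^{p-1}Z_k\,S_i\varphi\,dy.
\]
Here $S_i\varphi$ is set to zero where $\epsilon_i|y|$ exceeds half the injectivity radius. Since $|Z_k|\le CB$,
\begin{equation}\label{eq:Lambda}
|\Lambda_{ik}(\varphi)|\le C\int B_i^p|\varphi|\le C\|\varphi\|_{p+1}.
\end{equation}

\begin{proposition}\label{prop:decomposition}
For large $\nu$ we can write $u_\nu=v_0+v_1+\dots+v_m+w$, where $v_0=\bar u_z$ with $z=z_\nu\to0$, and:
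\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $0\le v_i\le CB_i$ and $Pv_i=(1+o(1))v_i^p$ uniformly on $M$, for $0\le i\le m$;
\item $J(v_i)\le\frac2n\omega$ for $1\le i\le m$;
\item $\|w\|_{p+1}\to0$, $\Pi w=0$, and $\Lambda_{ik}(w)=0$ for all $i,k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:bubbles} on a ball centered at the limit of each $a_i$. For $\theta=(\theta_1,\dots,\theta_m)$ with $\theta_i=(\alpha_i,\tau_i,\xi_i)$ and $|\theta|\le1$, set
\[
v_i=e^{\alpha_i}U_{\exp_{a_i}(\epsilon_i\xi_i),\,e^{\tau_i}\epsilon_i}\quad(i\ge1),\qquad
z=\Pi\Big(u_\nu-u_\infty-\sum_{i=1}^mv_i\Big).
\]
By Theorem \ref{thm:bubbles}(b), $v_i\le CB_i$, and $S_iv_i\to B^{\theta_i}$ on compact sets, uniformly in $\theta$. Since $B_i\to0$ in $L^1$ for $i\ge1$, we have $z\to0$ uniformly in $\theta$. So we may put $v_0=\bar u_z$ and
\begin{equation}\label{eq:w}
w=u_\nu-\sum_{j=0}^mv_j=\Big(u_\nu-\sum_{j=0}^mB_j\Big)+\sum_{j=0}^m(B_j-v_j).
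\end{equation}
The choice of $z$ gives $\Pi w=0$.

Consider the continuous maps $\Theta_\nu(\theta)=(\Lambda_{ik}(w))_{i,k}$. By \eqref{eq:Lambda} and \eqref{eq:separate}, only the term $B_i-v_i$ of \eqref{eq:w} contributes to the limit of $\Lambda_{ik}(w)$. Hence $\Theta_\nu$ converges uniformly to
\[
\Theta(\theta)=\Big(\int_{\R^n}B^{p-1}Z_k\,(B-B^{\theta_i})\,dy\Big)_{i,k}.
\]
We have $\Theta(0)=0$. The matrix $-D\Theta(0)$ is block diagonal, and each block is the Gram matrix $(\int B^{p-1}Z_kZ_l)_{k,l}$, so it is invertible. By Brouwer degree, any given small ball about $0$ contains a zero of $\Theta_\nu$ once $\nu$ is large. We may thus choose zeros $\theta=\theta_\nu\to0$.

With this choice, $\|B_i-v_i\|_{p+1}\to0$ by dominated convergence, and (c) follows. Part (a) follows from Theorem \ref{thm:bubbles}(c) for $i\ge1$, and from Lemma \ref{lem:reduction} for $i=0$. Finally, Young's inequality gives $J(v_i)\le\frac2n\cf[v_i]^{n/4}$ for $i\ge1$. So (b) follows from Theorem \ref{thm:bubbles}(a).
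\end{proof}

\section{Blow-up analysis}

\subsection{Second variation of the energy}

The operator $c_nP_\sigma$ acts on spherical harmonics of degrees $0,1,2,\dots$ with increasing eigenvalues $1,\ p,\ \frac{n+6}{n-2}p,\dots$. By stereographic projection, we therefore have
\begin{equation}\label{eq:gapS}
p\int_{\R^n}B^{p-1}\varphi^2\le\frac{n-2}{n+6}\,c_n\int_{\R^n}(\Delta\varphi)^2
\end{equation}
whenever $\varphi\in L^{p+1}(\R^n)$, $\Delta\varphi\in L^2(\R^n)$, and $\int B^{p-1}Z_k\varphi=0$ for all $k$.

We will also use that $\varphi\mapsto|\varphi|^{p-1}$ is uniformly continuous from bounded subsets of $L^{p+1}$ to $L^{n/4}$.

\begin{proposition}\label{prop:coercive}
There is $c>0$ such that $p\int u_\nu^{p-1}w^2\le(1-c)\|w\|^2$ for large $\nu$.
\end{proposition}

\begin{proof}
If not, then along a subsequence the functions $\hat w=w/\|w\|$ satisfy $\liminf p\int u_\nu^{p-1}\hat w^2\ge1$. The norms $\|\nabla^2\hat w\|_2$, $\|\nabla\hat w\|_{\frac{2n}{n-2}}$, and $\|\hat w\|_{p+1}$ are bounded, and they are invariant under the scaling in $S_i$. So we may assume that $\hat w\rightharpoonup\varphi_0$ in $W^{2,2}(M)$, and that $S_i\hat w\rightharpoonup\varphi_i$ in $L^{p+1}(\R^n)$ and in $W^{2,2}_{\mathrm{loc}}(\R^n)$. The orthogonality conditions in Proposition \ref{prop:decomposition}(c) pass to these limits.

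We first claim that
\begin{equation}\label{eq:bessel}
\|\varphi_0\|^2+c_n\sum_{i=1}^m\int_{\R^n}(\Delta\varphi_i)^2\le1.
\end{equation}
Let $E_0,E_1,\dots,E_m$ be the disjoint sets on which $1,B_1,\dots,B_m$, respectively, is strictly the largest of these $m+1$ functions. The indicator of $E_0$ tends to $1$ in measure. For $i\ge1$ we have $S_iB_i\to B$ and $S_i1\to0$, while $S_iB_j\to0$ in $L^1_{\mathrm{loc}}$ for $j\ne i$ by \eqref{eq:separate}. So the indicator of $E_i$, read in the $i$-th rescaled chart, tends to $1$ locally in measure. Weak lower semicontinuity gives
\[
\liminf\int_{E_i}(\Delta_{g_0}\hat w)^2\ge\int(\Delta\varphi_i)^2\qquad(0\le i\le m),
\]
where the right side is taken on $M$ for $i=0$ and on $\R^n$ otherwise. The lower-order terms of $\|\hat w\|^2=1$ converge to those of $\|\varphi_0\|^2$ by Rellich's theorem. Summing over $i$ proves \eqref{eq:bessel}.

Next, by homogeneity and compactness, for every $\eta>0$ there is $C_\eta$ such that
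\[
\Big|\Big(\sum_it_i\Big)^{p-1}-\sum_it_i^{p-1}\Big|^{n/4}\le\eta\sum_it_i^{p+1}+C_\eta\sum_{i\ne j}t_i^pt_j\qquad\text{for }t_i\ge0.
\]
Indeed, the left side vanishes wherever the last sum does. Together with \eqref{eq:separate} and Proposition \ref{prop:struwe}, this shows that $u_\nu^{p-1}-\sum_{i=0}^mB_i^{p-1}\to0$ in $L^{n/4}$. Since $B^{p-1}\in L^{n/4}(\R^n)$, Rellich's theorem on large balls now gives
\[
\lim p\int u_\nu^{p-1}\hat w^2=p\int u_\infty^{p-1}\varphi_0^2+p\sum_{i=1}^m\int_{\R^n}B^{p-1}\varphi_i^2.
\]
By \eqref{eq:gapM}, \eqref{eq:gapS}, and \eqref{eq:bessel}, the right side is less than $1$. This is a contradiction.
\end{proof}

\subsection{Energy estimate}

\begin{proposition}\label{prop:gradient}
For every sequence satisfying \eqref{eq:PS}, there are $\gamma\in(0,1]$ and $C>0$ such that, along a subsequence,
\[
J(u_\nu)-J_\infty\le C\|\nabla J(u_\nu)\|^{1+\gamma}.
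\]
\end{proposition}

\begin{proof}
With indices running from $0$ to $m$, put
\[
v=\sum_iv_i,\qquad\delta=\sum_{i\ne j}\int v_i^pv_j+\|w\|_{p+1}^2.
\]
Then $\delta\to0$ by \eqref{eq:separate} and Proposition \ref{prop:decomposition}. Note that $\frac p{p+1}=\frac12+\frac2n$. By \eqref{eq:convex} and Proposition \ref{prop:decomposition}(a),(b), for large $\nu$,
\begin{align*}
J(v)&\le\sum_iJ(v_i)+\sum_{i\ne j}\int v_j\Big(\frac12Pv_i-\frac p{p+1}v_i^p\Big)\\
&\le J(v_0)+\frac2nm\omega-\frac1n\sum_{i\ne j}\int v_i^pv_j.
\end{align*}
On the other hand, Taylor's formula at $u_\nu$ reads
\[
J(v)=J(u_\nu)-\langle\nabla J(u_\nu),w\rangle+\int_0^1(1-\tau)\Big(\|w\|^2-p\int|u_\nu-\tau w|^{p-1}w^2\Big)d\tau.
\]
Since $\|w\|_{p+1}\to0$, Proposition \ref{prop:coercive} shows that the last term is at least $c\|w\|^2$. Hence $J(u_\nu)\le J(v)+C\|\nabla J(u_\nu)\|^2-c\|w\|^2$. Combining these estimates with the formula for $J_\infty$, we get
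\begin{equation}\label{eq:energy}
J(u_\nu)-J_\infty\le J(v_0)-J(u_\infty)+C\|\nabla J(u_\nu)\|^2-c\,\delta.
\end{equation}
If $u_\infty=0$, then $v_0=0$, and the proposition holds with $\gamma=1$.

Suppose now that $u_\infty>0$, so that $c\le v_0\le C$. We claim that
\begin{equation}\label{eq:reducedgrad}
|\nabla I(z)|\le C\|\nabla J(u_\nu)\|+C\delta.
\end{equation}
Let $\partial$ be a partial derivative in $z$. The function $\psi=\partial\bar u_z$ is bounded in $C^0$ and in $W^{2,2}$, and $\partial I(z)=\langle\nabla J(v_0),\psi\rangle$. Put $\Sigma=v_1+\dots+v_m$, so that $u_\nu-v_0=\Sigma+w$. By \eqref{eq:cancel},
\begin{equation}\label{eq:difference}
\langle\nabla J(u_\nu),\psi\rangle-\partial I(z)=\int\psi\,\big(P\Sigma-pv_0^{p-1}\Sigma-\mathcal R\big),
\end{equation}
where $\mathcal R=u_\nu^p-v_0^p-pv_0^{p-1}(u_\nu-v_0)$. Let $\Omega(r)=r^2$ for $0\le r\le1$, and $\Omega(r)=r^p$ for $r\ge1$. This function is increasing, and $\Omega(2r)\le C\Omega(r)$. Since $c\le v_0\le C$,
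\[
|\mathcal R|\le C\Omega(\Sigma+|w|)\le C\Omega(\Sigma)+C\Omega(|w|)\le C\big(\Sigma+\Sigma^p+w^2+|w|^{p+1}\big).
\]
Also $0\le Pv_i\le2v_i^p$. So the right side of \eqref{eq:difference} is bounded in absolute value by
\[
C\sum_{i=1}^m\int(v_i+v_i^p)+C\|w\|_{p+1}^2\le C\sum_{i=1}^m\int(v_0^pv_i+v_i^pv_0)+C\|w\|_{p+1}^2\le C\delta.
\]
This proves \eqref{eq:reducedgrad}. By \eqref{eq:loj},
\[
J(v_0)-J(u_\infty)\le C\|\nabla J(u_\nu)\|^{1+\gamma}+C\delta^{1+\gamma}.
\]
Insert this in \eqref{eq:energy}. Since $\delta\to0$, the term $-c\,\delta$ absorbs $C\delta^{1+\gamma}$, and the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:regularity}(b), the solution exists and is positive for all time. For a constant $\lambda>0$, the function $\lambda u$ solves the same equation, and $\mu[\lambda u]=\lambda^{1-p}\mu[u]$. We may therefore assume that $\mu(t)\to1$. Then $V_\infty:=\lim V(t)$ equals $\|u(t)\|^2$. Put $J_\infty=\lim J(u(t))$ and
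\[
\ce(t)=J(u(t))-J_\infty=\frac{V_\infty-V(t)}{p+1}\ge0.
\]
We have $\nabla J(u)=-f+(\mu-1)P^{-1}(u^p)$ and $\mu-1=(V_\infty-V)/V$. With \eqref{eq:monotone}, this gives
\begin{equation}\label{eq:E}
\ce'=-\mu^{-1}\|f\|^2,\qquad\|\nabla J(u)\|\le\|f\|+C\ce.
\end{equation}

\begin{proposition}\label{prop:length}
We have $\int_0^\infty\|f(t)\|\,dt<\infty$.
\end{proposition}

\begin{proof}
We claim that there is an integer $k\ge2$ such that $\ce(t)^{1-1/k}\le\|f(t)\|$ for all $t\ge k$. Otherwise there are times $t_\nu\ge\nu$ with $\|f(t_\nu)\|<\ce(t_\nu)^{1-1/\nu}$. Then $\ce(t_\nu)>0$ and $\ce(t_\nu)\to0$. By \eqref{eq:E},
\[
\|\nabla J(u(t_\nu))\|\le C\ce(t_\nu)^{1-1/\nu}\to0.
\]
Proposition \ref{prop:gradient} applies to $u(t_\nu)$ and gives $\ce(t_\nu)\le C\ce(t_\nu)^{(1+\gamma)(1-1/\nu)}$ along a subsequence. This is impossible for large $\nu$, which proves the claim.

If $\ce$ vanishes at some time, then $f=0$ from that time on. If not, the claim and \eqref{eq:E} give
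\[
-\frac d{dt}\ce^{1/k}=\frac{\|f\|^2}{k\mu\,\ce^{1-1/k}}\ge c\|f\|\qquad\text{for }t\ge k.
\]
Integrating in $t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:length}, $u(t)$ converges in $W^{2,2}$, and hence in $L^{p+1}$, to a function $u_\infty$. By Lemma \ref{lem:regularity}(a), $u_\infty$ is positive and the convergence holds in $C^\infty$. Thus $f(t)\to-u_\infty+P^{-1}(u_\infty^p)$. This limit is zero, because $\|f\|$ is integrable. So $Pu_\infty=u_\infty^p$, and the limit metric has constant positive $Q$-curvature.
\end{proof}

\noindent\textbf{Remark.} The conclusion also holds when $(M,g_0)$ is conformal to the sphere. The flow is conformally covariant and $u_0$ is arbitrary, so we may take $g_0=\sigma$. Sections 5--7 use only the non-strict form of Theorem \ref{thm:bubbles}(a). We can therefore use the exact solutions
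\[
U_{a,\epsilon}=\Big(\frac{2\epsilon}{\epsilon^2\cos^2(d/2)+4\sin^2(d/2)}\Big)^{\frac{n-4}2},\qquad d=d(a,\cdot).
\]
They satisfy $PU_{a,\epsilon}=U_{a,\epsilon}^p$ and $\cf[U_{a,\epsilon}]=\omega^{4/n}$, and (b) follows from Lemma \ref{lem:potential}.

\end{document}
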